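\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title{Farey fractions and lower bounds for the form factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Assuming square-root cancellation for primes in progressions to moduli up to $x^{27/53}$, Walker proved lower bounds for Montgomery's form factor and for the variance of primes in short intervals. We give a short proof of stronger bounds under the same hypothesis, by testing the explicit formula against a single sum over Farey fractions. Weil's bound replaces the Bettin--Chandee estimate, and no singular series or mean value theorem for long Dirichlet polynomials is needed.
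\end{abstract}
\maketitle

\section{Introduction}

The Selberg weights of level $z\ge 1$ can be written as
\begin{equation}\label{eq:rho}
\rho_d:=\sum_{\ell\le z/d}\frac{\mu^2(\ell)}{\varphi(\ell)}f_\ell(d),
\qquad\text{where}\qquad
f_\ell(d):=1_{(d,\ell)=1}\frac{d\mu(d)}{\varphi(d)}.
\end{equation}
Their divisor sum $\lambda_z(n):=\sum_{d\mid n}\rho_d$ is the Ramanujan expansion of $\Lambda(n)$, truncated at denominator $z$. Heath-Brown \cite{HB85} used it as a model for the primes. Goldston \cite{Go95}, Goldston--Gonek--\"Ozl\"uk--Snyder \cite{GGOS} and Walker \cite{Wa21} bounded second moments of primes from below by comparing $\Lambda$ with this model, estimating the resulting correlations one shift at a time.

We make the same comparison, but first restrict the model to the frequencies that matter. Let $V\in C_c^\infty(\mathbb R\setminus\{0\})$ be complex-valued, write $e(t)=e^{2\pi it}$, and put
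\begin{align}
G_V(x)&:=\sum_{q\le z}\frac{\mu(q)}{\varphi(q)}\sum_{\substack{a\in\mathbb Z\\(a,q)=1}}V\Big(\frac{ha}{q}\Big)e\Big(\frac{ax}{q}\Big),\label{eq:G}\\
M(V)&:=\sum_{q\le z}\frac{\mu^2(q)}{\varphi(q)^2}\sum_{\substack{a\in\mathbb Z\\(a,q)=1}}V\Big(\frac{ha}{q}\Big).\label{eq:M}
\end{align}
Throughout, $W\ge0$ is a smooth function supported in $[1/2,2]$ with $\int W=1$, the parameter $X$ is large, and
\begin{equation}\label{eq:range}
1\le z\le X,\qquad 1/\log X\le h\le z.
\end{equation}
Implied constants may depend on $V$, $W$ and the fixed parameters $\varepsilon,\delta,\theta$. We write $A\lessapprox B$ if $A\ll X^\varepsilon B$ for every $\varepsilon>0$, and we set $\widehat W(\xi)=\int W(t)e(-\xi t)\,dt$.

We need two estimates for $G_V$. Its frequencies are at least $z^{-2}$ apart, so its mean square at scale $X$ is given by the diagonal terms when $z\le X^{1/2-\varepsilon}$. The first estimate goes past this barrier.

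\begin{Proposition}\label{prop:square}
Assume the Riemann Hypothesis (RH). If $z\le (X/h)^{10/19}$, then
\[
\int W(x/X)|G_V(x)|^2\,dx=XM(|V|^2)+O(X^\varepsilon z^{19/10}).
\]
\end{Proposition}

The off-diagonal terms lead to sums of Kloosterman fractions. At the corresponding point Walker treats $\rho_d$ as an arbitrary sequence, and so needs the theorem of Bettin--Chandee \cite{BC18}, which rests on the amplification method of Duke--Friedlander--Iwaniec \cite{DFI97}. (That theorem has since been sharpened by spectral methods \cite{DRZ26,Pa26}.) But $\rho_d$ contains the M\"obius function, and so Vaughan's identity and Weil's bound suffice. This device is not new. Balasubramanian--Conrey--Heath-Brown \cite{BCH85} used it to handle mollifiers longer than $T^{1/2}$, and our Lemma \ref{lem:main} adapts an argument of Irving \cite[Theorem 1.3]{Ir14} for sums over primes.

The second estimate uses the hypothesis of \cite{Wa21}, which for $\theta=1$ is a conjecture of Montgomery as corrected by Friedlander--Granville \cite{FG89}.

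\begin{Conjecture}[$AP(\theta)$, where $0<\theta\le1$]
For every $\varepsilon>0$, uniformly for $x\ge1$, $q<x^\theta$ and all residues $b$,
\[
\psi(x;q,b)=1_{(b,q)=1}\frac{x}{\varphi(q)}+O(x^{1/2+\varepsilon}q^{-1/2}).
\]
\end{Conjecture}
\noindent Taking $q=1$ shows that $AP(\theta)$ implies RH.

\begin{Proposition}\label{prop:cross}
Assume $AP(\theta)$. If $z<(X/2)^\theta$, then
\[
\sum_n\Lambda(n)W(n/X)G_V(n)=XM(V)+O(X^{1/2+\varepsilon}z^{1/2}).
\]
\end{Proposition}

The two propositions are proved in Sections \ref{sec:square} and \ref{sec:cross}. Their main application is to the following function.

\begin{Definition}[Form factor]
With $\gamma,\gamma'$ running over the ordinates of the non-trivial zeros of $\zeta(s)$, with multiplicity,
\[
F_T(\alpha):=\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}\frac{4}{4+(\gamma-\gamma')^2}.
\]
\end{Definition}

Montgomery \cite{Mo73} showed on RH that $F_T(\alpha)\to\alpha$ for $0<\alpha<1$, and conjectured that $F_T(\alpha)\to1$ for $\alpha\ge1$. On the Generalised Riemann Hypothesis it is known \cite{GGOS} that $F_T(\alpha)\ge\frac32-\alpha-o(1)$ for $1\le\alpha<\frac32$. Walker's main theorem improves this near $\alpha=1$.

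\begin{Theorem}[Walker, Theorem 1.10 of \cite{Wa21}]\label{thm:walker}
Assume $AP(27/53)$, and let $\varepsilon>0$. If $1\le\alpha<\frac{95}{94}-\varepsilon$ and $T\ge T_0(\varepsilon)$, then
\[
F_T(\alpha)\ge\frac{127}{53}-\frac{100\alpha}{53}-\varepsilon.
\]
\end{Theorem}

We prove it in a stronger form.

\begin{Theorem}\label{thm:main}
Assume $AP(\theta)$, and let $\varepsilon>0$. If $1\le\alpha\le\frac32$ and $T\ge T_0(\varepsilon,\theta)$, then
\[
F_T(\alpha)\ge1-\alpha+\min\Big(\theta\alpha,\ \frac{10}{19},\ 2-\alpha\Big)-\varepsilon.
\]
\end{Theorem}

\noindent For $\theta=\frac{27}{53}$ the minimum equals $\theta\alpha$ whenever $\alpha\le\frac{530}{513}$, and in particular for $\alpha\le\frac{95}{94}$. Theorem \ref{thm:walker} follows, since
\[
1-\frac{26\alpha}{53}=\frac{127}{53}-\frac{100\alpha}{53}+\frac{74(\alpha-1)}{53}.
\]

The same two propositions give the other application in \cite{Wa21}.

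\begin{Theorem}\label{thm:variance}
Assume $AP(\theta)$, and let $\varepsilon>0$. If $1\le h\le X^{1/3}$ and $X\ge X_0(\varepsilon,\theta)$, then
\[
\int_X^{2X}(\psi(x+h)-\psi(x)-h)^2\,dx\ge hX\big(\log(R/h)-\varepsilon\log X\big),
\]
where $R=\min(X^\theta,(X/h)^{10/19},X/h^2)$.
\end{Theorem}

\noindent For $\theta=\frac{27}{53}$ and $h\le X^{1/95}$ we have $\log(R/h)=\frac{27}{53}\log(X/h^{53/27})$. This contains \cite[Theorem 1.13]{Wa21}, where the exponent of $h$ is $127/27$. Both applications are proved in Section \ref{sec:app}.

\section{Proof of Proposition \ref{prop:square}}\label{sec:square}

All the cancellation comes from the following lemma. In a fraction $\overline u/v$, the bar denotes the inverse modulo the denominator.

\begin{Lemma}\label{lem:main}
Assume RH. Let $1\le t\le y\le X$, and let $\ell$ and $a$ be integers with $1\le\ell\le X$ and $|a|\le y^{1/5}$. Then
\begin{equation}\label{eq:main}
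\sum_{u\le y}\Big|\sum_{\substack{v\le t\\(v,u)=1}}f_\ell(v)e\Big(\frac{a\overline u}{v}\Big)\Big|\lessapprox y^{19/10}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{prop:square} assuming Lemma \ref{lem:main}]
Removing the condition $(a,q)=1$ from \eqref{eq:G} by M\"obius inversion gives
\begin{equation}\label{eq:P}
G_V(x)=\sum_{d\le z}\frac{\rho_d}{d}P_d(x),\qquad P_d(x):=\sum_{a\in\mathbb Z}V\Big(\frac{ha}{d}\Big)e\Big(\frac{ax}{d}\Big).
\end{equation}
Note that $\rho_d\lessapprox1$. Now expand $|G_V|^2$ and integrate. By \eqref{eq:G}, the pairs of equal frequencies contribute exactly $XM(|V|^2)$.

For the other pairs we use \eqref{eq:P}. Write the two frequencies as $a/(gu)$ and $b/(gv)$, where $(u,v)=1$, and put $r=bu-av\ne0$. These pairs contribute
\[
E=\sum_{g\le z}\sum_{\substack{u,v\le z/g\\(u,v)=1}}\frac{X\rho_{gu}\rho_{gv}}{g^2uv}\sum_{r\ne0}\widehat W\Big(\frac{Xr}{guv}\Big)\sum_{b\equiv r\overline u\ (\mathrm{mod}\ v)}V\Big(\frac{hb}{gv}-\frac{hr}{guv}\Big)\overline{V\Big(\frac{hb}{gv}\Big)}.
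\]
The sum over $b$ has $O(1+g/h)$ terms, and $\sum_{r\ne0}|r\widehat W(r/L)|\ll L^2$ for all $L>0$. So deleting the shift $hr/(guv)$ changes $E$ by
\[
\lessapprox\sum_{g,u,v}\frac{X}{g^2uv}\Big(1+\frac gh\Big)\frac{h}{guv}\Big(\frac{guv}{X}\Big)^2
=\sum_{g,u,v}\frac{h+g}{gX}\lessapprox\frac{z^2h}{X}\le z^{1/10}.
\]
Put $V_1=|V|^2$ and $W_1(t)=t\widehat W(t)$. Poisson summation in $b$ now gives
\begin{equation}\label{eq:E}
E=\sum_{g\le z}\frac1h\sum_{k\in\mathbb Z}\widehat{V_1}\Big(\frac{gk}{h}\Big)\sum_{r\ne0}\frac{B(g,k,r)}{r}+O(X^\varepsilon z^{1/10}),
\end{equation}
where, with $y=z/g$,
\[
B(g,k,r):=\sum_{\substack{u,v\le y\\(u,v)=1}}\rho_{gu}\rho_{gv}W_1\Big(\frac{Xr}{guv}\Big)e\Big(\frac{kr\overline u}{v}\Big).
\]

Since $\widehat{V_1}$ and $W_1$ decay rapidly, we may restrict \eqref{eq:E} to $|k|\le X^{1/100}h/g$ and $|r|\le X^{1/100}gy^2/X$, with error $O(1)$. We have $X/h\ge X^{1/2}$, because $h\le z\le X/h$. Hence the remaining terms satisfy
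\[
|kr|\le y^{1/5}\cdot X^{1/50}z^{9/5}h/X\le y^{1/5}\cdot X^{1/50}(X/h)^{-1/19}\le y^{1/5}.
\]
As a function of $v$, the weight $W_1(Xr/(guv))$ is $O(1)$ and has derivative $O(1/v)$, uniformly in the other variables. Also \eqref{eq:rho} gives
\[
\rho_{gv}=\sum_{\ell\le y/v}\frac{\mu^2(\ell)}{\varphi(\ell)}f_\ell(g)f_{g\ell}(v).
\]
For each $\ell$, partial summation in $v\le y/\ell$ therefore reduces us to Lemma \ref{lem:main}, with $a=kr$ and with $g\ell$ in place of $\ell$. Summing over $\ell$, we get $B(g,k,r)\lessapprox y^{19/10}$. Finally $h^{-1}\sum_k|\widehat{V_1}(gk/h)|\ll1+1/h\ll\log X$, so
\[
E\lessapprox\sum_{g\le z}(z/g)^{19/10}\ll z^{19/10}.\qedhere
\]
\end{proof}

To prove the lemma we recall the classical bound for the Kloosterman sum $S(j,b;q)$, the sum of $e((jn+b\overline n)/q)$ over reduced residues $n$ modulo $q$.

\begin{Theorem}[Weil, see Corollary 11.12 of \cite{IK04}]
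For all integers $j,b$ and $q\ge1$ we have $|S(j,b;q)|\le\tau(q)(j,b,q)^{1/2}q^{1/2}$.
\end{Theorem}

\noindent The Ramanujan sum $S(0,b;q)$ is at most $(b,q)$ in absolute value. So completion gives, for every $N\ge0$,
\begin{equation}\label{eq:weil}
\sum_{\substack{n\le N\\(n,q)=1}}e\Big(\frac{b\overline n}{q}\Big)\ll\frac Nq|S(0,b;q)|+\sum_{1\le|j|\le q/2}\frac{|S(j,b;q)|}{|j|}\ll\frac{N(b,q)}{q}+q^{1/2+\varepsilon}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Write $f_\ell=\beta_\ell*\mu$, where $\beta_\ell=1*f_\ell$. This function is multiplicative, and for $j\ge1$ its value at $p^j$ is $1$ if $p\mid\ell$ and $-1/(p-1)$ otherwise. Hence, for every $\ell\ge1$,
\begin{equation}\label{eq:beta}
\sum_{n\ge1}\frac{|\beta_\ell(n)|}{n^{1/2}}\ll\prod_{p\mid\ell}(1-p^{-1/2})^{-1}\ll\ell^\varepsilon.
\end{equation}

If $a=0$, the inner sum in \eqref{eq:main} is
\[
\sum_{v\le t}f_{\ell u}(v)=\sum_{n\le t}\beta_{\ell u}(n)\sum_{m\le t/n}\mu(m)\lessapprox y^{1/2},
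\]
which is more than enough. Here we used \eqref{eq:beta} and Littlewood's bound $\sum_{m\le x}\mu(m)\ll x^{1/2+\varepsilon}$, valid on RH \cite[Theorem 14.25(C)]{Ti86}.

Now let $1\le|a|\le U:=y^{1/5}$. Drop the subscript $\ell$, and let the subscripts $\le$ and $>$ denote restriction to integers at most $U$ and greater than $U$. Splitting first $\mu$ and then $f$ in $f=f*1*\mu$ gives Vaughan's identity in the form
\[
f=\big(f_{\le}+\beta*\mu_{\le}\big)\;-\;(f_{\le}*\mu_{\le})*1\;+\;f_{>}*(1*\mu_{>}).
\]
Every function here is $\lessapprox1$ on $[1,y]$. We bound the contribution of each of the three terms to \eqref{eq:main}. By \eqref{eq:beta}, the first contributes $\lessapprox y\cdot Uy^{1/2}=y^{17/10}$ trivially.

In the second term $v=mn$, where $m\le U^2$ and $n$ has coefficient $1$. The reciprocity law $\overline u/v+\overline v/u\equiv1/(uv)\pmod 1$ gives $e(a\overline u/v)=e(-a\overline v/u)+O(U/(uv))$. So, for $(m,u)=1$, \eqref{eq:weil} shows that
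\[
\sum_{\substack{n\le t/m\\(n,u)=1}}e\Big(\frac{a\overline u}{mn}\Big)\lessapprox\frac{yU}{u}+u^{1/2}.
\]
Summing over $m$ and $u$, the contribution is $\lessapprox U^2(yU+y^{3/2})\ll y^{19/10}$.

In the third term $v$ is a product of two factors, both greater than $U$. Call the smaller one $m$ and the larger one $n$. The contribution is at most $\sum_{U<n\le y/U}\Sigma_n$, where
\[
\Sigma_n:=\sum_{\substack{u\le y\\(u,n)=1}}\Big|\sum_{\substack{U<m\le\min(n,t/n)\\(m,u)=1}}c(m,n)e\Big(\frac{a\overline u}{mn}\Big)\Big|
\]
and the coefficients $c(m,n)\lessapprox1$ do not depend on $u$. By Cauchy--Schwarz,
\[
\Sigma_n^2\lessapprox y\sum_{U<m,m'\le\min(n,y/n)}\Big|\sum_{\substack{u\le y\\(u,mm'n)=1}}e\Big(\frac{a(m'-m)\overline u}{mm'n}\Big)\Big|.
\]
The modulus $q=mm'n$ is at most $y^{3/2}$, since $m\le y^{1/2}$ and $m'n\le y$. If $m\ne m'$, then $b=a(m'-m)$ is non-zero, and
\[
\frac{(b,q)}{q}\le\frac{|a|}{n}\Big|\frac1m-\frac1{m'}\Big|\le\frac1U.
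\]
In that case \eqref{eq:weil} shows that the sum over $u$ is $\lessapprox y/U+y^{3/4}\ll y^{4/5}$. Bounding the terms $m=m'$ trivially, we obtain $\Sigma_n^2\lessapprox y^3/n+y^{19/5}/n^2$. Therefore
\[
\sum_{U<n\le y/U}\Sigma_n\lessapprox\sum_{n\le y^{4/5}}\Big(\frac{y^{3/2}}{n^{1/2}}+\frac{y^{19/10}}{n}\Big)\lessapprox y^{19/10}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:cross}}\label{sec:cross}

Let $K_q(x)$ be the inner sum in \eqref{eq:G}. It has period $q$, and $K_q=\sum_{d\mid q}\mu(q/d)P_d$, with $P_d$ as in \eqref{eq:P}. By Poisson summation,
\[
P_d(b)=\frac dh\sum_{m\in\mathbb Z}\widehat V\Big(\frac{md-b}{h}\Big).
\]
The mean of $|P_d(b)|$ over the residues $b$ modulo $d$ is thus at most $h^{-1}\sum_{k\in\mathbb Z}|\widehat V(k/h)|\ll\log X$. It follows that $\sum_{b\bmod q}|K_q(b)|\lessapprox q$.

For $q\le z$, partial summation and $AP(\theta)$ give
\[
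\sum_{n\equiv b\ (\mathrm{mod}\ q)}\Lambda(n)W(n/X)=1_{(b,q)=1}\frac{X}{\varphi(q)}+O(X^{1/2+\varepsilon}q^{-1/2}).
\]
Multiply by $K_q(b)$ and sum over $b$. When $(a,q)=1$, the sum of $e(ab/q)$ over reduced residues $b$ is $\mu(q)$. Hence
\[
\sum_n\Lambda(n)W(n/X)K_q(n)=X\frac{\mu(q)}{\varphi(q)}\sum_{(a,q)=1}V\Big(\frac{ha}{q}\Big)+O(X^{1/2+2\varepsilon}q^{1/2}).
\]
Multiplying by $\mu(q)/\varphi(q)$ and summing over $q\le z$ proves the proposition. \qed

\section{Proof of applications}\label{sec:app}

We first evaluate the main term common to both propositions.

\begin{Lemma}\label{lem:M}
In the range \eqref{eq:range} we have $hM(V)=\log(z/h)\int V+O((\log\log X)^3)$.
\end{Lemma}

\begin{proof}
Put $H=h\log X\ge1$, and recall that $q/\varphi(q)\ll\log\log X$ for $q\le X$. As $V(0)=0$, the inner sum in \eqref{eq:M} is $O(q/h)$, and it vanishes unless $q\gg h$. So the terms $q\le H$ contribute $O((\log\log X)^3)$ to $hM(V)$. This proves the lemma if $z\le H$.

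For $H<q\le z$, M\"obius inversion shows that the inner sum is $h^{-1}\varphi(q)\int V+O(\tau(q))$. It remains to use the standard estimates
\[
\sum_{H<q\le z}\frac{\mu^2(q)}{\varphi(q)}=\log\frac zH+O(1),\qquad\sum_{q>H}\frac{\tau(q)}{q^2}\ll\frac{\log2H}{H}\ll\frac1h.\qedhere
\]
\end{proof}

\noindent The same count of $O(q/h)$ numerators shows that the coefficients of $G_V$ have absolute sum $O(z/h)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z(x)=-\sum_{0<\gamma\le T}x^{-1/2+i\gamma}$. Since $\int e^{-2|\sigma|}e^{i\sigma t}\,d\sigma=4/(4+t^2)$, we have the well-known formula (compare \cite{HB82})
\begin{equation}\label{eq:F}
\frac{T\log T}{2\pi}F_T(\alpha)=\int_0^\infty e^{-2|\log(x/T^\alpha)|}\,|Z(x)|^2\,dx.
\end{equation}
We shall bound the mean square of $Z$ from below locally, and then average.

Fix a small $\delta>0$, and let $\nu=\min(\theta\alpha,\frac{10}{19},2-\alpha)$. As $F_T(\alpha)\ge0$, we may assume that $1-\alpha+\nu>2\delta$. Choose $W$ supported in $[1-\delta,1]$. Choose $V$ supported in $[\delta/4,1-\delta/4]$, with $0\le V\le1$ and $\int V\ge1-\delta$. For $|s|\le1/\delta$ set
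\[
X=T^\alpha e^s,\qquad h=2\pi X/T,\qquad z=T^{\nu-\delta}.
\]
For large $T$ these values satisfy \eqref{eq:range} and the hypotheses of Propositions \ref{prop:square} and \ref{prop:cross}, and the error terms in both propositions are $O(T)$. All estimates below are uniform in $\alpha$ and $s$.

For $\Phi\in C_c^\infty(1,\infty)$, integrate the explicit formula for $\psi(x)$ \cite[Chapter 17]{Da00} against $-\Phi'$. On RH this gives
\[
\sum_n\Lambda(n)\Phi(n)=\int\Phi(x)\Big(1-\frac1{x^3-x}\Big)dx-\sum_\gamma\int\Phi(x)x^{-1/2+i\gamma}\,dx.
\]
Take $\Phi(x)=W(x/X)e(-\xi x)$, where $h\xi$ lies in the support of $V$. The first integral is $X\widehat W(X\xi)+O(X^{-2})=O(X^{-2})$, because $X\xi\gg T$. In the integral attached to $\gamma$, the substitution $x=Xt$ produces the phase $\gamma\log t-Th\xi t$. For $1-\delta\le t\le1$ its derivative satisfies
\[
\frac\gamma t-Th\xi\ge\frac{\delta\gamma}{4}\quad\text{if }\gamma>T,\qquad\quad
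\frac\gamma t-Th\xi\le-|\gamma|-\frac{\delta T}{4}\quad\text{if }\gamma\le0,
\]
and each higher derivative is $O(|\gamma|)$. For $\gamma\notin(0,T]$, repeated integration by parts therefore bounds the integral by $O(X^{1/2}(T+|\gamma|)^{-10})$. There are $O(Y\log Y)$ zeros with $|\gamma|\le Y$, so these terms total $O(X^{-2})$. Thus
\[
\int\Phi(x)Z(x)\,dx=\sum_n\Lambda(n)\Phi(n)+O(X^{-2}).
\]
Summing over the frequencies $\xi=a/q$ of $G_V$, with their coefficients, we obtain
\begin{equation}\label{eq:transfer}
\int W(x/X)Z(x)\overline{G_V(x)}\,dx=\sum_n\Lambda(n)W(n/X)\overline{G_V(n)}+O(1).
\end{equation}

Now integrate the inequality $|Z|^2\ge2\operatorname{Re}(Z\overline{G_V})-|G_V|^2$. By \eqref{eq:transfer}, the two propositions and Lemma \ref{lem:M},
\begin{align}
\int W(x/X)|Z(x)|^2\,dx&\ge XM(2V-V^2)+O(T)\nonumber\\
&\ge\frac{T\log T}{2\pi}\big((1-\delta)(1-\alpha+\nu-\delta)-o(1)\big).\label{eq:local}
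\end{align}
Multiply \eqref{eq:local} by $e^{-2|s|}$ and integrate over $|s|\le1/\delta$. This weight has mass at least $1-\delta$. Moreover, the support of $W$ and the condition $\int W=1$ give
\[
\int e^{-2|s|}W(e^{\sigma-s})\,ds\le(1-\delta)^{-3}e^{-2|\sigma|}\qquad(\sigma\in\mathbb R).
\]
Taking $\sigma=\log(x/T^\alpha)$ and comparing with \eqref{eq:F}, we conclude that
\[
F_T(\alpha)\ge(1-\delta)^5(1-\alpha+\nu-\delta)-o(1).
\]
The theorem follows on choosing $\delta$ small in terms of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
We repeat the argument with $D(x)=(\psi(x+h)-\psi(x)-h)/h$ in place of $Z(x)$. Fix a small $\delta>0$ and put $z=RX^{-\delta}$. We may assume that $z\ge h$, since otherwise the claim is trivial. Both propositions then apply, with error $O(X/h)$.

Choose $W\le1+\delta$ supported in $[1,2]$. Let $\kappa(t)=\int_0^1e(-st)\,ds$, so that $\int|\kappa|^2=1$. Take $V=\overline\kappa V_0$, where $V_0\in C_c^\infty(\mathbb R\setminus\{0\})$ satisfies $0\le V_0\le1$ and $\int|\kappa|^2V_0\ge1-\delta$. Then
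\begin{align*}
\int W(x/X)D(x)G_V(x)\,dx
&=\sum_n\Lambda(n)\int_0^1W\Big(\frac{n-hs}{X}\Big)G_V(n-hs)\,ds+O(z)\\
&=\sum_n\Lambda(n)W(n/X)G_{\kappa V}(n)+O(z).
\end{align*}
Both steps use that the coefficients of $G_V$ have absolute sum $O(z/h)$. The first also uses $X\widehat W(-X\xi)\ll h$ for $|\xi|\gg1/h$, and the second uses $W((n-hs)/X)=W(n/X)+O(h/X)$. As in \eqref{eq:local}, it follows that
\begin{align*}
(1+\delta)\int_X^{2X}D(x)^2\,dx&\ge XM\big(|\kappa|^2(2V_0-V_0^2)\big)+O(X/h)\\
&\ge\frac Xh\big((1-\delta)\log(z/h)-o(\log X)\big).
\end{align*}
Multiply by $h^2$ and take $\delta$ small.
\end{proof}

\section{Comparison with the earlier proof}

The proof of Theorem \ref{thm:walker} in \cite{Wa21} has three substantial inputs. The first is the Bettin--Chandee theorem, which is replaced here by the case $a\ne0$ of Lemma \ref{lem:main}. The second is an asymptotic for $\sum\lambda_z(n)^2$, proved by contour integration following Hooley \cite{Ho00}. Hooley's idea of applying RH to the M\"obius function inside $\rho_d$ survives as the case $a=0$. The third is the passage from correlations to $F_T(\alpha)$, through the mean value theorems of Goldston--Gonek \cite{GG98} and the singular series calculations of \cite{GGOS}. Its place is taken by \eqref{eq:transfer} and Lemma \ref{lem:M}. We neither use nor reprove the estimates in \cite{Wa21} for individual correlations of $\lambda_z$.

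The exponent $19/10$ was chosen for brevity and has not been optimised; Irving obtains $15/8$ in his setting. Even so, for $\theta=27/53$ Theorem \ref{thm:main} improves on the bound $\frac32-\alpha$ throughout $1\le\alpha<\frac32$. For $\frac{28}{19}\le\alpha<\frac32$ it gives $3-2\alpha$, which in \cite[Section 5]{Wa21} is derived from $AP(1)$ together with a further conjecture on the correlations of $\lambda_z$.

\end{document}
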